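\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Cbb}{\mathbb C}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Gcal}{\mathcal G}
\newcommand{\Kcal}{\mathcal K}
\newcommand{\Rcal}{\mathcal R}
\newcommand{\Ucal}{\mathcal U}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\toweak}{\rightharpoonup}
\newcommand{\dpr}[1]{\langle #1\rangle}
\newcommand{\proofstep}[1]{\medskip\noindent\textit{#1}}
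\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Diss}{Diss}

\begin{document}

\title[Quasistatic contact with Coulomb friction]{Quasistatic contact with Coulomb friction beyond the small-friction regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the quasistatic evolution of three-dimensional linearly elastic bodies that touch along a planar interface, subject to the Signorini condition and the local Coulomb law. Existence of solutions has been known only for friction coefficients that are so small, relative to the whole structure, that the evolution does not jump. We construct solutions of bounded variation whenever the friction coefficient $\mu$ and the Dundurs parameter $\beta$ satisfy $\mu|\beta|<1$. This condition does not involve the shape or the support of the bodies. It holds for all $\mu<2$, and for \emph{every} $\mu$ if the bodies have the same elastic constants. The initial gap may be a generic smooth function, or any analytic function provided that the bodies never graze along the entire interface. We prove that all solutions of the implicit time-stepping scheme have uniformly bounded variation in the energy space and converge strongly along subsequences. Each jump of the limit is resolved into sliding motion and countably many Coulomb steps at frozen load, and an energy equality holds. An example shows that jumps can be unavoidable for arbitrarily small $\mu$. The proof rests on an oscillation lemma, which we derive from a strict complementarity theorem for the contact pressure.
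\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The model problem of this paper is the system
\begin{equation}\label{eq:model}
\left\{\begin{aligned}
&-\operatorname{div}\Cbb e(u)=f(t) &&\text{in }\Omega\subset\R^3,\\
&\psi+u_n\ge0,\qquad p\ge0,\qquad (\psi+u_n)\,p=0 &&\text{on }\Gamma,\\
&|q|\le\mu p,\qquad q\cdot\dot u_\tau=-\mu p\,|\dot u_\tau| &&\text{on }\Gamma,
\end{aligned}\right.
\end{equation}
with linear boundary conditions away from $\Gamma$. It describes a slowly loaded elastic body that may touch an obstacle, or a second body, along the surface $\Gamma$. Here $\psi$ is the initial gap, $u_n$ and $u_\tau$ are the opening and the slip, $p$ and $q$ are the normal and tangential contact forces, and $\mu$ is the friction coefficient. The question of its solvability goes back to Duvaut and Lions~\cite{DL}.

System~\eqref{eq:model} is rate-independent and its energy is convex. However, the dissipation potential $\int_\Gamma\mu p|\dot u_\tau|$ depends on the state through the pressure $p$, which is a quantity of the highest order. Formally differentiating in time and testing with $\dot u$ gives, in the energy norm,
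\begin{equation}\label{eq:formal}
\|\dot u\|^2\le-\int_\Gamma\mu\,\dot p\,|\dot u_\tau|+\dpr{\dot f,\dot u}.
\end{equation}
The friction term is as strong as the left-hand side. If $\mu$ is small compared with a constant that depends on the entire structure, it can be absorbed. Otherwise sliding may lower the pressure fast enough to sustain itself, and the state jumps although the load is smooth. For systems with two degrees of freedom this was observed by Klarbring~\cite{Kl} and analyzed by Martins, Monteiro Marques and Gastaldi~\cite{MMG}.

Most of the existence theory for a continuum concerns a single time step. This problem was solved for small friction by Ne\v cas, Jaru\v sek and Haslinger~\cite{NJH}, Jaru\v sek~\cite{Ja}, and Eck and Jaru\v sek~\cite{EJ}; see also~\cite{EJK}. For an isotropic body on a rigid foundation their bounds on $\mu$ are below~$1$. Ballard and Iurlano~\cite{BI1} removed the bound for isotropic bodies in two dimensions, and left the evolution problem with large friction for future work. The evolution problem itself was solved by Andersson~\cite{An}, see also Rocca and Cocu~\cite{RC}, under the static smallness condition and a second one that permits the absorption in~\eqref{eq:formal}. The most recent result is due to Ballard and Iurlano~\cite{BI2}. In two dimensions they obtain solutions under a condition on $\mu$ that prevents spontaneous jumps, and they argue that it is optimal for this purpose. To our knowledge, no existence theorem for~\eqref{eq:model} covers the regime in which such jumps occur.

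We prove such a theorem for a planar interface between materials that are isotropic near $\Gamma$. The only restriction on the size of the friction coefficient is
\[
\mu\,|\beta|<1,
\]
where $\beta\in[-\frac12,\frac12]$ is the Dundurs parameter of the two materials. For a body with Poisson ratio $0.3$ on a rigid foundation this reads $\mu<3.5$. For two bodies of the same material, and for a planar crack, there is no restriction. Theorem~\ref{thm:ex} provides a solution in a stretched time variable, Corollary~\ref{cor:ex} describes it in the original time, and Theorem~\ref{thm:approx} gives the convergence of the usual time-stepping scheme. We need a non-degeneracy condition on the gap, which is generic among smooth functions and mild for analytic ones. Curved interfaces and the range $\mu|\beta|\ge1$ are not treated.

The strategy comes from the work of Rindler, Schwarzacher and Vel\'azquez~\cite{RSV} on semilinear rate-independent systems with non-convex energies. They obtain spatial regularity from local stability alone. Their oscillation lemma then bounds increments in the energy norm by increments in the weak norm that the dissipation controls, because the non-convexity is of lower order. Finally they stretch time and resolve each jump into a rate-independent part and countably many fast transients. Time reparametrizations for rate-independent systems were introduced earlier in~\cite{EM}; see also~\cite{MRS}.

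Two obstacles stand between this strategy and~\eqref{eq:model}. First, the destabilizing term in~\eqref{eq:formal} is not of lower order. We show that for $\mu|\beta|<1$ it behaves as if it were, by using the sign of $p$ and the complementarity condition in the half-space problem (Proposition~\ref{prop:compact} and Lemma~\ref{lem:coercive}). Second, the dissipation is not a norm, since it does not see the points at which the bodies touch without pressure. Proposition~\ref{prop:strict} shows that these points are negligible in the sense of capacity. Together these facts give our oscillation lemma, Lemma~\ref{lem:osc}, and hence a bound on the total variation.

Section~\ref{sc:setup} contains the precise statements and examples. Section~\ref{sc:stability} deals with properties of stable states and makes no reference to an evolution. The time-stepping scheme is analyzed in Section~\ref{sc:incremental}, and we pass to the limit in Section~\ref{sc:construction}.

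\section{Setup and main results}\label{sc:setup}

\subsection{Problem formulation}

Let $\Omega_+,\Omega_-\subset\R^3$ be disjoint bounded Lipschitz domains and $\Omega:=\Omega_+\cup\Omega_-$. Let $\Ucal\subset\R^3$ be a bounded open set with $\Ucal\cap\Omega_\pm=\Ucal\cap\{\pm x_3>0\}$. The \emph{interface} is $\Gamma:=\Ucal\cap\{x_3=0\}$, regarded as an open subset of $\R^2$. For $v\in H^1(\Omega;\R^3)$ we denote by
\[
[v]=(v_\tau,v_n)\colon\Gamma\to\R^2\times\R
\]
the upper trace minus the lower trace. We also allow a \emph{rigid foundation}. In that case $\Omega_-$ is omitted, together with every term that refers to it.

Displacements belong to a Hilbert space $V\subset H^1(\Omega;\R^3)$ with scalar product $a$ and norm $\|\cdot\|$. We write $V_c$ for the fields in $H^1(\Omega;\R^3)$ that vanish outside a compact subset of $\Ucal$. The \emph{gap}, the admissible set, and the energy under a load $\ell\in V^*$ are
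\[
g(v):=\psi+v_n,\qquad \Kcal:=\{v\in V: g(v)\ge0\text{ on }\Gamma\},\qquad \Ecal(\ell,v):=\tfrac12\|v\|^2-\dpr{\ell,v}.
\]

A \emph{traction} is an $\R^2\times\R$-valued Radon measure $F=(q,p)$ on $\Gamma$ such that
\[
p\ge0,\qquad p\in H^{-1/2}_\loc(\Gamma),\qquad |q|\le\mu p.
\]
Functions in $H^{1/2}_\loc(\Gamma)$ are identified with their quasi-continuous representatives, so that they can be integrated against tractions. We call $u\in\Kcal$ \emph{stable} for the load $\ell$ if there is a traction $F$ with
\begin{align}
a(u,v)-\dpr{\ell,v}&=\int[v]\cdot\mathrm dF &&\text{for all }v\in V_c,\label{eq:equil}\\
a(u,v-u)-\dpr{\ell,v-u}&\ge\int(v-u)_\tau\cdot\mathrm dq &&\text{for all }v\in\Kcal.\label{eq:VI}
\end{align}
By~\eqref{eq:equil}, $F$ is determined by $u$ and $\ell$. Choosing $v-u\in V_c$ with $[v-u]=-\zeta g(u)e_3$, where $\zeta\in C_c^\infty(\Gamma;[0,1])$, we obtain the complementarity condition
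\begin{equation}\label{eq:compl}
g(u)=0\qquad p\text{-a.e.}
\end{equation}
By~\eqref{eq:VI}, the quantity $a(u,v)-\dpr{\ell,v}-\int v_\tau\cdot\mathrm dq$ depends on $v\in V$ only through $v_n$. We denote it by $\dpr{p,v_n}$, which is consistent with~\eqref{eq:equil}.

The \emph{dissipation potential} is
\[
\Rcal(p;v):=\int\mu|v_\tau|\dd p .
\]
We say that $v\in V$ is \emph{compatible} with a traction $F$ if
\begin{equation}\label{eq:coulomb}
\Psi(F;v):=\int v_\tau\cdot\mathrm dq+\Rcal(p;v)=0 .
\end{equation}
Since $|q|\le\mu p$, we always have $\Psi\ge0$, and~\eqref{eq:coulomb} means that $q=-\mu\frac{v_\tau}{|v_\tau|}p$ on $\{v_\tau\neq0\}$. Thus~\eqref{eq:model} requires that $u(t)$ be stable for $f(t)$ and that $\dot u(t)$ be compatible with its traction.

Let $u^0\in\Kcal$. A \emph{step} from $u^0$ under the load $\ell$ is a state $u^1$ that is stable for $\ell$ and such that $u^1-u^0$ is compatible with its traction $F^1$. This is the classical incremental problem. Expanding the quadratic energy gives
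\begin{equation}\label{eq:step}
\begin{aligned}
\Ecal(\ell,u^0)-\Ecal(\ell,u^1)&=\Diss(u^0,u^1)\\
&:=\Rcal(p^1;u^1-u^0)+\tfrac12\|u^1-u^0\|^2+\dpr{p^1,(u^0-u^1)_n},
\end{aligned}
\end{equation}
and the last term is non-negative by~\eqref{eq:VI}.

\subsection{Assumptions}\label{ssc:assume}

The following hypotheses are in force throughout.

\begin{enumerate}[({A}1)]
\item\label{as:Gamma} The interface $\Gamma$ is non-empty and connected.
\item\label{as:V} $V$ is a closed subspace of $H^1(\Omega;\R^3)$ containing $V_c$, and $\|\cdot\|$ is equivalent on $V$ to the $H^1$-norm. For $u\in V$ and $v\in V_c$,
\[
a(u,v)=\sum_\pm\int_{\Omega_\pm}\Cbb_\pm e(u):e(v)\dd x,
\]
where $e(u)$ is the symmetric gradient and $\Cbb_\pm$ is the isotropic elasticity tensor with constant shear modulus $G_\pm>0$ and Poisson ratio $\nu_\pm\in[0,\frac12)$. We set
\[
\kappa:=\sum_\pm\frac{1-\nu_\pm}{G_\pm},\qquad \kappa':=\sum_\pm\frac1{G_\pm},\qquad
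\beta:=\frac1{2\kappa}\Bigl(\frac{1-2\nu_+}{G_+}-\frac{1-2\nu_-}{G_-}\Bigr).
\]
\item\label{as:mu} The friction coefficient $\mu\ge0$ is Lipschitz with compact support in $\Gamma$, the boundary of $\{\mu>0\}$ has finite length, and $\mu_0:=\max\mu$ satisfies
\[
\mu_0|\beta|<1 .
\]
\item\label{as:f} The load $f\colon[0,T]\to V^*$ is Lipschitz. For each $t$ there are real-analytic $b_\pm\colon\Ucal\to\R^3$ such that $\dpr{f(t),v}=\sum_\pm\int_{\Omega_\pm}b_\pm\cdot v\dd x$ for $v\in V_c$.
\item\label{as:u0} The initial value $u_0$ is stable for $f(0)$.
\item\label{as:psi} The initial gap $\psi\in C^\infty(\Gamma)$ satisfies one of the following conditions.
\begin{enumerate}[(a)]
\item $\psi$ is real-analytic, and there is no $t\in[0,T]$ at which the gap and the pressure of the frictionless solution, that is, of the minimizer of $\Ecal(f(t),\cdot)$ over $\Kcal$, both vanish identically on $\Gamma$.
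\item For all $x\in\Gamma$ and $L>0$ there is $m\ge1$ with $\Delta^m\psi(x)>L^m(2m)!$.
\end{enumerate}
\end{enumerate}

Outside $\Ucal$ the materials may be anisotropic and heterogeneous, the bodies may be clamped, bonded to each other or elastically supported, and the loads are arbitrary. The compact support of $\mu$ is customary in the works quoted above. Condition (a) only excludes that the bodies touch everywhere on $\Gamma$ without exerting any force, as they do when $\psi=0$ and $f(t)=0$. Since $2\kappa-\kappa'=\sum_\pm(1-2\nu_\pm)/G_\pm\ge2\kappa|\beta|$, we have
\begin{equation}\label{eq:constants}
|\beta|\le\tfrac12,\qquad \kappa'\le2\kappa(1-\beta^2).
\end{equation}

\begin{remark}[Condition (b) is generic]\label{rem:generic}
The functions satisfying (b) form a residual subset of $C^\infty(\R^2)$. This is a variant of the classical category argument for nowhere analytic functions. For $L\in\mathbb N$, consider the set of all $\psi$ for which some $x\in\overline\Gamma$ satisfies $\Delta^m\psi(x)\le L^m(2m)!$ for all $m\ge1$. It is closed. To see that its interior is empty, fix $k$ and put $\phi_\omega:=\omega^{-k-1}\operatorname{Re}\mathrm e^{(1+i\omega)x_1}$, so that $\phi_\omega\to0$ in $C^k_\loc$ as $\omega\to\infty$. Each application of $\Delta$ advances the phase by $2\arctan\omega$. For $\omega\ge2$, one of any three consecutive phases is therefore within $\arctan\omega$ of $2\pi\mathbb Z$, and its cosine is at least $(1+\omega^2)^{-1/2}$. Hence $\max_{k+2\le m\le k+4}\Delta^m\phi_\omega\ge\mathrm e^{x_1}\omega^{k+2}$, and $\psi+\phi_\omega$ lies outside the set for large $\omega$.
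\end{remark}

\subsection{Main results}

Let $\tilde f\colon[0,S]\to V^*$ be Lipschitz. We call a right-continuous $u\in\mathrm{BV}([0,S];V)$ a \emph{solution} with load $\tilde f$ if it has the following properties.

\begin{enumerate}[(I)]
\item\label{it:reg} There are $\dot u\in L^\infty(0,S;V)$ and a countable set $J\subset(0,S]$ such that
\[
Du=\dot u\dd s+\sum_{s\in J}\bigl(u(s)-u(s-)\bigr)\delta_s .
\]
\item\label{it:stab} For every $s$, the state $u(s)$ is stable for $\tilde f(s)$, with traction $F(s)=(q(s),p(s))$.
\item\label{it:flow} For almost every $s$, the velocity $\dot u(s)$ is compatible with $F(s)$.
\item\label{it:jump} For every $s\in J$, the state $u(s)$ is a step from $u(s-)$ under the load $\tilde f(s)$.
\item\label{it:energy} For every $s$, the \emph{energy balance} holds:
\begin{multline*}
\Ecal(\tilde f(s),u(s))+\int_0^s\Rcal(p;\dot u)\dd r+\sum_{r\in J,\ r\le s}\Diss(u(r-),u(r))\\
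=\Ecal(\tilde f(0),u(0))-\int_0^s\dpr{\partial_r\tilde f,u}\dd r .
\end{multline*}
\end{enumerate}

Properties~\ref{it:flow} and~\ref{it:jump} say that Coulomb's law holds $|Du|$-almost everywhere.

\begin{theorem}\label{thm:ex}
Assume \ref{as:Gamma}--\ref{as:psi}. Then there are $S\ge T$, a non-decreasing Lipschitz surjection $\varphi\colon[0,S]\to[0,T]$, and a solution $u$ with load $\tilde f=f\circ\varphi$ and $u(0)=u_0$.
\end{theorem}

The load $f\circ\varphi$ traverses the same path as $f$, but it pauses at the countably many times
\[
\mathbb J:=\{t:\varphi^{-1}(t)\text{ is not a single point}\}.
\]
To return to the original time, set $w(t):=u(\max\varphi^{-1}(t))$ and $w(0-):=u_0$.

\begin{corollary}\label{cor:ex}
The map $w$ is right-continuous, belongs to $\mathrm{BV}([0,T];V)$, and $w(t)$ is stable for $f(t)$ for every $t$. The direction $\frac{\mathrm dDw}{\mathrm d|Dw|}(t)$ is compatible with the traction of $w(t)$ for $|Dw|$-almost every $t\notin\mathbb J$. In particular, $\dot w(t)$ is compatible with it for almost every $t$. For $t\in\mathbb J$, the states $w(t-)$ and $w(t)$ are joined by a solution with the constant load $f(t)$.
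\end{corollary}

A \emph{discrete solution} on a partition $0=t_0<\dots<t_N=T$ is a sequence $u^0=u_0,u^1,\dots,u^N$ in which $u^k$ is a step from $u^{k-1}$ under the load $f(t_k)$. We identify it with the right-continuous step function that takes the value $u^k$ at $t_k$. Steps need not be unique, and the next result applies to every choice.

\begin{theorem}\label{thm:approx}
Assume \ref{as:Gamma}--\ref{as:psi}. Every partition carries a discrete solution. There is a constant $C$, depending only on the data, such that all discrete solutions on all partitions satisfy
\begin{equation}\label{eq:BV}
\sum_{k=1}^N\|u^k-u^{k-1}\|\le C .
\end{equation}
If $u_j$ are discrete solutions whose mesh sizes tend to zero, then there are a subsequence and a pair $(\varphi,u)$ as in Theorem~\ref{thm:ex} such that $u_j(t)\to w(t)$ strongly in $V$ for every $t\notin\mathbb J$.
\end{theorem}

The proofs are completed in Section~\ref{ssc:proofs}. We do not claim uniqueness. The transitions at the times in $\mathbb J$ are those generated by time stepping, and a viscous or inertial approximation may select different ones.

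\subsection{Examples}

\begin{example}[The range of friction coefficients]
For a rigid foundation, \ref{as:mu} requires
\[
\mu_0<\frac{2(1-\nu)}{1-2\nu}.
\]
The right-hand side equals $2$, $3.5$ and $51$ for $\nu=0$, $0.3$ and $0.49$. If $\Cbb_+=\Cbb_-$, then $\beta=0$ and $\mu_0$ is arbitrary. Taking for $V$ a space of fields that are bonded on the rest of the common boundary, we obtain a planar crack or fault with arbitrarily large friction in a body that need not have any symmetry.
\end{example}

The next example is a continuum version of the mechanism in~\cite{Kl}; see~\cite{BI2} for other examples of jumps. It shows that no bound on $\mu_0$ in terms of the materials alone can give continuous solutions.

\begin{example}[Jumps are unavoidable]\label{ex:jump}
Let $\Gamma$ be a disc, $\Omega=\Gamma\times(0,1)$, $\Ucal=\Gamma\times(-\frac12,\frac12)$, and let the foundation be rigid. Let $V_0$ consist of the fields that vanish on the top face, with the isotropic elastic form $a_0$. By Remark~\ref{rem:generic} we can pick $\psi\in C^\infty(\R^2)$ that satisfies (b) and is negative somewhere in $\Gamma$. The frictionless solution in $V_0$ under zero load is non-zero. So is its pressure, because fields vanishing near $\partial\Gamma$ are dense in $V_0$. Take $\mu=\delta\mu_1$, where $\mu_1$ is a bump function on a disc that carries part of this pressure.

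Given $q\in H^{-1/2}$ supported in $\supp\mu_1$, let $p(q)$ be the pressure of the minimizer of $\frac12a_0(v,v)-\dpr{q,v_\tau}$ among admissible $v\in V_0$. For small $\delta$ the map $q\mapsto-\mu p(q)e_1$ is a contraction. Its fixed point gives a stable state $u_0\in V_0$ with $q=-\mu pe_1$. We have $\int\mu\dd p>0$, since otherwise $u_0$ would be the frictionless solution.

Now mount the top face on an inclined rail with a spring. Put $m:=e_1+\gamma e_3$ and $\bar m:=(1-x_3)m\in V_0$, with $\gamma>0$ so small that
\[
f_0:=-a_0(u_0,\bar m)=\int\mu\dd p-\gamma\dpr{p,1}>0 .
\]
Let $r_*:=\gamma^{-1}\sup_\Gamma\psi^-$ and $0<\eps<f_0/r_*$, and define
\[
V:=V_0\oplus\R m,\qquad \|v+rm\|^2:=a_0(v,v)+\eps r^2,\qquad \dpr{f(t),v+rm}:=(f_0+t)r .
\]
Then \ref{as:Gamma}--\ref{as:psi} hold. Suppose that $w=v+rm$ is continuous on $[0,T]$, starts at $u_0$, has stable values, and satisfies the energy inequality
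\begin{equation}\label{eq:exenergy}
\tfrac12\|w(t)\|^2\le\tfrac12\|u_0\|^2+f_0r(t)+\int_0^t\bigl(r(t)-r(t')\bigr)\dd t' .
\end{equation}
The variations $\pm(m-\bar m)$ in~\eqref{eq:VI} give
\begin{equation}\label{eq:exforce}
f_0+t=\eps r-a_0(v,\bar m).
\end{equation}
If $r=r_*$, then $rm\in\Kcal$, and~\eqref{eq:VI} yields $a_0(v,v)\le\Rcal(p;v)\le C\delta\,a_0(v,v)$. Here $C$ is independent of $\gamma$ and $\eps$. For small $\delta$ we get $v=0$, which contradicts~\eqref{eq:exforce}. So $r<r_*$ on $[0,T]$. Evaluating~\eqref{eq:exenergy} at a minimum point of $r$ gives $r\ge-\|u_0\|^2/(2f_0)$. Then~\eqref{eq:exenergy} implies $\|w(T)\|^2\le C(1+T)$, whereas~\eqref{eq:exforce} implies $T\le C\|w(T)\|$. This is impossible for large $T$.

Inequality~\eqref{eq:exenergy} follows from~\ref{it:energy}, and the proof of Proposition~\ref{prop:energy} also gives it for absolutely continuous solutions. Hence no such solution exists for large $T$, and the evolution in Corollary~\ref{cor:ex} jumps.
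\end{example}

\section{Consequences of stability}\label{sc:stability}

In this section we show that bounded sets of stable states are precompact, and that the pressure of a stable state charges essentially its whole contact set.

We write $\capa$ for the Newtonian capacity in $\R^3$, applied to subsets of $\R^2$. Sets of capacity zero are called polar, and ``q.e.'' means outside a polar set. Let $I(\sigma):=\iint|x-y|^{-1}\dd\sigma\dd\sigma$. We use the following standard facts~\cite{AH,La}, recalling that $H^{1/2}(\R^2)$ is the trace space of $H^1(\R^3)$.

\begin{enumerate}[({P}1)]
\item\label{P:energy} A compactly supported measure $\sigma\ge0$ lies in $H^{-1/2}(\R^2)$ if and only if $I(\sigma)<\infty$. In this case $I(\sigma)=2\pi\|\sigma\|_{\dot H^{-1/2}}^2$, $\sigma$ does not charge polar sets, and the duality with $H^{1/2}$ is given by integration. If $\sigma$ is carried by a Borel set $E$, then $\sigma(E)^2\le\capa(E)I(\sigma)$. Every non-polar Borel set carries such a $\sigma\ne0$.
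\item\label{P:cap} $\capa\{|\phi|\ge1\}\le C\|\phi\|^2_{H^{1/2}}$. Conversely, for each $E\subset\Gamma$ there is $\phi\ge0$ with $\phi\ge1$ q.e.\ on $E$ and $\|\phi\|_{H^{1/2}}^2\le C\capa(E)$.
\item\label{P:thin} (Fine continuity and Wiener's criterion.) If $\phi\in H^{1/2}_\loc$, then the set $A=\{\phi=0\}$ is \emph{thin} at q.e.\ point $x$ of $\{\phi\neq0\}$, which means that $\int_0^1\capa(A\cap B_r(x))\,r^{-2}\dd r<\infty$.
\item\label{P:length} Sets of finite length are polar.
\end{enumerate}

On distributions supported in a fixed compact set, the homogeneous and inhomogeneous $H^{\pm1/2}(\R^2)$-norms are equivalent. The maps $\phi\mapsto|\phi|$ and $\phi\mapsto\phi^\pm$ preserve both strong and weak convergence of sequences in $H^{1/2}$.

\subsection{Comparison with two half-spaces}

A \emph{cut-off} is a function $\zeta\in C_c^\infty(\Ucal;[0,1])$. An \emph{equilibrium} is a triple $(u,\ell,F)\in V\times V^*\times H^{-1/2}_\loc(\Gamma;\R^3)$ that satisfies~\eqref{eq:equil}, with the integral read as a duality. Extending test functions from $\Gamma$ to $\Omega_+$, we see that
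\begin{equation}\label{eq:Fbound}
\|\zeta F\|_{H^{-1/2}}\le C_\zeta\bigl(\|u\|+\|\ell\|_{V^*}\bigr).
\end{equation}

For a compactly supported $F=(q,p)\in H^{-1/2}(\R^2;\R^3)$, let $U_\pm$ be the displacement of the half-space $\R^3_\pm$ with tensor $\Cbb_\pm$ under the surface force $\pm F$. It exists and is unique in $\dot H^1(\R^3_\pm):=\{U\in L^6:\nabla U\in L^2\}$ by Korn's inequality. Denote the trace of $U_+-U_-$ by $\Gcal F=(\Gcal_\tau F,\Gcal_nF)\in\dot H^{1/2}$. The formulas of Boussinesq and Cerruti~\cite[Chapter~3]{Jo} read, in Fourier variables,
\begin{equation}\label{eq:symbol}
\widehat{\Gcal_nF}=\frac{\kappa}{|\xi|}\bigl(\hat p-i\beta\hat q^\parallel\bigr),\qquad
\widehat{\Gcal_\tau F}{}^\parallel=\frac{\kappa}{|\xi|}\bigl(\hat q^\parallel+i\beta\hat p\bigr),\qquad
\widehat{\Gcal_\tau F}{}^\perp=\frac{\kappa'}{|\xi|}\hat q^\perp,
\end{equation}
where $\parallel$ and $\perp$ indicate the components along and across $\xi$.

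\begin{lemma}\label{lem:half}
Let $\zeta$ be a cut-off.
\begin{enumerate}[(i)]
\item If $(u_j,\ell_j,F_j)$ are equilibria with $u_j\toweak0$ and $\ell_j\to0$, then $\zeta[u_j]-\Gcal(\zeta F_j)\to0$ in $\dot H^{1/2}$.
\item If $(u,f(t),F)$ is an equilibrium, then $[u]-\Gcal(\zeta F)$ is real-analytic on every open subset of $\Gamma$ on which $\zeta=1$.
\item If $F=(\theta p,p)$ is a traction, with $\theta$ Borel and $|\theta|\le\mu_0$, then q.e.
\begin{equation}\label{eq:kernel}
\Gcal_n(\zeta F)(x)=\int K(x,y)\zeta(y)\dd p(y),\quad
K(x,y):=\frac\kappa{2\pi}\Bigl(\frac1{|x-y|}+\beta\frac{(x-y)\cdot\theta(y)}{|x-y|^2}\Bigr).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $U_j$ be the displacement of the upper half-space under $\zeta F_j$. For $\phi\in\dot H^1(\R^3_+)$, test~\eqref{eq:equil} with $\zeta\phi$, extended by zero. With $\odot$ denoting the symmetrized tensor product, this gives
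\[
\int_{\R^3_+}\Cbb_+e(\zeta u_j-U_j):e(\phi)
=\dpr{\ell_j,\zeta\phi}+\int_{\R^3_+}\Cbb_+(u_j\odot\nabla\zeta):e(\phi)-\Cbb_+e(u_j):(\phi\odot\nabla\zeta).
\]
By Rellich's theorem, the right-hand side tends to zero uniformly for $\phi$ in the unit ball. Hence $\zeta u_j-U_j\to0$ in $\dot H^1(\R^3_+)$. The same holds in the lower half-space, and we take traces.

(ii) Near a point of the open set, $u-U_\pm$ solves the Lam\'e system in a half-ball, with analytic body force and zero traction on the flat boundary. Such solutions are analytic up to that boundary~\cite[Chapter~6]{Mo}.

(iii) The multipliers $|\xi|^{-1}$ and $-i\xi|\xi|^{-2}$ have the kernels $(2\pi|x|)^{-1}$ and $x/(2\pi|x|^2)$. Their mollifications are bounded by $C/|x|$. By dominated convergence, both sides of~\eqref{eq:kernel} therefore have the same integral against every compactly supported $\sigma\ge0$ with $I(\sigma)<\infty$. The claim follows from~\ref{P:energy}.
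\end{proof}

The first use of the bound on the friction coefficient is that it makes the kernel positive:
\begin{equation}\label{eq:positive}
K(x,y)\ge\frac{c_0}{|x-y|},\qquad c_0:=\frac{\kappa}{2\pi}(1-\mu_0|\beta|)>0 .
\end{equation}
We set $K(x,x):=\infty$ and also record that $|\partial_x^\alpha K(x,y)|\le C_\alpha|x-y|^{-1-|\alpha|}$.

\subsection{Compactness of stable states}

To include penalized problems, we call $u\in V$ \emph{pre-stable} for $\ell$ if there is a traction satisfying~\eqref{eq:equil}, \eqref{eq:VI} and $g(u)\le0$ $p$-a.e. We do not require $u\in\Kcal$. Stable states are pre-stable by~\eqref{eq:compl}.

\begin{proposition}\label{prop:compact}
Let $u_j$ be pre-stable for $\ell_j$, with traction $F_j$. Suppose that $\ell_j\to\ell$ in $V^*$ and $u_j\toweak u\in\Kcal$. Then $u_j\to u$ in $V$, the state $u$ is stable for $\ell$, and $F_j$ converges to its traction in $H^{-1/2}_\loc(\Gamma)$.
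\end{proposition}

\begin{proof}
By~\eqref{eq:equil} and~\eqref{eq:Fbound}, $F_j$ converges weakly in $H^{-1/2}_\loc$ to some $F=(q,p)$, and $(u,\ell,F)$ is an equilibrium. Since $p_j\ge0$ and $|q_j|\le\mu p_j$, the convergence also holds locally weakly* in the sense of measures, and $F$ is a traction.

Fix a cut-off with $\zeta=1$ on $\supp\mu$ and put $B(F):=\dpr{\zeta p,\Gcal_n(\zeta F)}$. By Lemma~\ref{lem:half}(i),
\[
\zeta g(u_j)=\zeta g(u)+\Gcal_n(\zeta F_j)-\Gcal_n(\zeta F)+o(1)\qquad\text{in }\dot H^{1/2}.
\]
We pair this with $\zeta p_j$. As $g(u_j)\le0\le g(u)$ holds $p_j$-a.e., we obtain $\limsup_jB(F_j)\le B(F)$.

By~\eqref{eq:kernel}, and because $p$ has no atoms, $B(F)-c_0I(\zeta p)$ is the total mass of the measure
\[
\frac\kappa{2\pi}\zeta(x)\zeta(y)\Bigl(\frac{\mu_0|\beta|}{|x-y|}\dd p(y)+\beta\frac{x-y}{|x-y|^2}\cdot\mathrm dq(y)\Bigr)\dd p(x)
\]
on the open set $\{x\ne y\}$. The corresponding measures for $F_j$ are non-negative and converge to this one locally weakly* on that set. The total mass is lower semicontinuous under such convergence. It follows that $\limsup_jI(\zeta p_j)\le I(\zeta p)$, and so $\zeta p_j\to\zeta p$ strongly in $H^{-1/2}$.

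Now~\eqref{eq:VI} for $u_j$, with $v=u$, gives
\[
a(u_j,u_j-u)\le\dpr{\ell_j,u_j-u}+\dpr{\zeta p_j,\mu|(u_j-u)_\tau|}\to0,
\]
since $\mu|(u_j-u)_\tau|\toweak0$ in $H^{1/2}$. Thus $u_j\to u$. The tractions converge strongly by~\eqref{eq:Fbound}, and~\eqref{eq:VI} passes to the limit.
\end{proof}

\subsection{Strict complementarity}

The pressure is carried by the contact set. The following converse is a strict complementarity property in the capacitary sense familiar from Mignot's work on obstacle problems~\cite{Mi}.

\begin{proposition}\label{prop:strict}
Let $u$ be stable for $f(t)$, with pressure $p$, and let $O\subset\Gamma$ be open. If $\phi\in H^{1/2}_\loc(\Gamma)$ vanishes $p$-a.e.\ in $O$, then it vanishes q.e.\ on $O\cap\{g(u)=0\}$.
\end{proposition}

We sort the contact points by the order to which the gap vanishes. This resembles the stratification of singular points in the frictionless problem~\cite{GP,RS}. In place of the monotonicity formulas on which that theory is based, we use~\eqref{eq:positive}.

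Fix an open disc $D$ with $\overline D\subset\Gamma$ and a cut-off with $\zeta=1$ near $\overline D$. Put $\sigma:=\zeta p$. By Lemma~\ref{lem:half}, $g(u)$ agrees q.e.\ on $D$ with
\begin{equation}\label{eq:g}
g(x):=h(x)+\int K(x,y)\dd\sigma(y)\in(-\infty,\infty],
\end{equation}
where $h-\psi$ is analytic near $\overline D$. For $m\ge0$ and $x\in D$, define
\[
M_m(x):=\int\frac{\mathrm d\sigma(y)}{|x-y|^{m+1}},\qquad
g_\alpha(x):=\partial^\alpha h(x)+\int\partial_x^\alpha K(x,y)\dd\sigma(y),
\]
the latter whenever $M_{|\alpha|}(x)<\infty$. Set
\[
Z_m:=\{x\in D: M_m(x)<\infty\text{ and }g_\alpha(x)=0\text{ for }|\alpha|\le m\}.
\]
These sets decrease with $m$, and $Z_0=D\cap\{g=0\}$ by~\eqref{eq:positive}.

\begin{lemma}\label{lem:moment}
Let $x_0\in Z_m$. If $\sigma|_D$ is carried by a Borel set $A$ that is thin at $x_0$, then $M_{m+1}(x_0)<\infty$.
\end{lemma}

\begin{proof}
Take $x_0=0$. For $\delta>0$ put
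\[
\omega_\delta(r):=\frac1{r^{m+1}\max\{r,\delta\}},\qquad \Lambda(\delta):=\int\omega_\delta(|y|)\dd\sigma(y).
\]
Then $\Lambda(\delta)$ is finite and increases to $M_{m+1}(0)$ as $\delta\downarrow0$. For small $r$ and $|x|<r$, consider
\[
h_r(x):=h(x)+\int_{|y|\ge2r}K(x,y)\dd\sigma(y).
\]
From this we subtract the polynomial $\sum_{|\alpha|\le m}g_\alpha(0)x^\alpha/\alpha!$, which is zero. Three terms remain. The Taylor remainder of $h$ is at most $Cr^{m+1}$. For $|y|\ge2r$, the Taylor remainder of $K(\cdot,y)$ is at most $Cr^{m+1}|y|^{-m-2}$. For $|y|<2r$, the Taylor polynomial of $K(\cdot,y)$ is at most $Cr^m|y|^{-m-1}$. Therefore
\[
|h_r|\le Cr^{m+1}(1+\Lambda(r))\qquad\text{on }B_r .
\]

By~\eqref{eq:compl} and~\eqref{eq:positive}, $\sigma$-a.e.\ $x\in B_r$ satisfies
\[
0=g(x)\ge h_r(x)+c_0\int_{B_r}\frac{\mathrm d\sigma(y)}{|x-y|}.
\]
Integrating with respect to $\sigma$ gives $c_0I(\sigma|_{B_r})\le\sigma(B_r)\sup_{B_r}|h_r|$. By~\ref{P:energy} we conclude that
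\begin{equation}\label{eq:mass}
\sigma(B_r)\le C\capa(A\cap B_r)\,r^{m+1}(1+\Lambda(r)).
\end{equation}

Let $0<\delta<\rho$ with $\rho$ small. We have $-\omega_\delta'(r)\le(m+2)\omega_\delta(r)/r$. Also $r\Lambda(r)\le\max\{r,\delta\}\Lambda(\delta)$, because $\Lambda(r)$ is non-increasing and $r\Lambda(r)$ is non-decreasing. Using~\eqref{eq:mass}, we get
\begin{align*}
\Lambda(\delta)&\le\rho^{-m-2}\sigma(\R^2)+\int_0^\rho\sigma(B_r)\bigl(-\omega_\delta'(r)\bigr)\dd r\\
&\le\rho^{-m-2}\sigma(\R^2)+C(1+\Lambda(\delta))\int_0^\rho\frac{\capa(A\cap B_r)}{r^2}\dd r,
\end{align*}
with $C$ independent of $\delta$ and $\rho$. By thinness we can fix $\rho$ so that the last term is at most $\frac12(1+\Lambda(\delta))$. Hence $\Lambda(\delta)$ stays bounded as $\delta\downarrow0$.
\end{proof}

\begin{lemma}\label{lem:polar}
The set $Y_m:=\{x\in Z_m\setminus Z_{m+1}:M_{m+1}(x)<\infty\}$ is polar.
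\end{lemma}

\begin{proof}
For $x\in Y_m$ and $|\alpha|=m$, write $\nabla g_\alpha(x):=(g_{\alpha+e_1}(x),g_{\alpha+e_2}(x))$. This vector is non-zero for some $\alpha$. Moreover,
\[
\eps(x,\rho):=\int_{B_\rho(x)}\frac{\mathrm d\sigma(y)}{|x-y|^{m+2}}\to0\qquad\text{as }\rho\downarrow0 .
\]
Let $x,x'\in Y_m$ and $r:=|x-x'|$, with $3r\le\rho\le1$. The expression
\[
\bigl|\partial^\alpha_xK(x',y)-\partial^\alpha_xK(x,y)-\nabla_x\partial^\alpha_xK(x,y)\cdot(x'-x)\bigr|
\]
is at most $Cr^2|x-y|^{-m-3}$ if $|x-y|\ge2r$. Otherwise it is at most $Cr(|x-y|^{-m-2}+|x'-y|^{-m-2})$. We integrate with respect to $\sigma$, add the Taylor remainder of $\partial^\alpha h$, and use $g_\alpha(x)=g_\alpha(x')=0$. The result is
\begin{equation}\label{eq:whitney}
|\nabla g_\alpha(x)\cdot(x'-x)|\le C_1r\bigl(\eps(x,\rho)+\eps(x',\rho)+r\rho^{-m-3}\bigr),
\end{equation}
with $C_1$ independent of $x,x',\rho$.

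The set $Y_m$ is the countable union, over $|\alpha|=m$, $b\in\mathbb Q^2\setminus\{0\}$ and rational $\rho\in(0,1]$, of its subsets on which
\[
|\nabla g_\alpha-b|\le|b|/8\qquad\text{and}\qquad C_1\eps(\cdot,\rho)\le|b|/8 .
\]
By~\eqref{eq:whitney}, any two sufficiently close points of one such subset satisfy $|b\cdot(x'-x)|\le\frac12|b||x'-x|$. The subset is therefore locally contained in a Lipschitz graph over the line $b^\perp$, and~\ref{P:length} applies.
\end{proof}

The next lemma is the only place where the alternative in~\ref{as:psi} is used.

\begin{lemma}\label{lem:flat}
The set $Z_\infty:=\bigcap_mZ_m$ is empty.
\end{lemma}

\begin{proof}
In $\R^2\setminus\{0\}$ the field $x/|x|^2$ is harmonic, while $\Delta^m|x|^{-1}=((2m-1)!!)^2|x|^{-2m-1}$. The friction force thus drops out of $\Delta_x^mK$. For $x\in Z_\infty$ and $m\ge1$ we find
\begin{equation}\label{eq:laplace}
\Delta^mh(x)+\frac\kappa{2\pi}\bigl((2m-1)!!\bigr)^2M_{2m}(x)=0 .
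\end{equation}
Any function $h_0$ that is analytic near $\overline D$ satisfies $|\Delta^mh_0|\le L^m(2m)!$ on $D$ for some $L$ and all $m\ge1$. Taking $h_0=h-\psi$, we deduce from~\eqref{eq:laplace} that $\Delta^m\psi(x)\le L^m(2m)!$ for all $m\ge1$. This is impossible in case (b).

In case (a) we may take $h_0=h$. Since $(2m)!\le2m((2m-1)!!)^2$, we obtain $M_{2m}(x)\le CmL^m$. Letting $m\to\infty$ shows that $\sigma$ vanishes on $B_\rho(x)$, where $\rho:=L^{-1/2}$. Then $g$ is analytic on the convex set $D\cap B_\rho(x)$, and its Taylor series at $x$ is zero. So $g$ and $p$ both vanish on $D\cap B_\rho(x)$.

Let $\Gamma_0$ be the largest open subset of $\Gamma$ on which $g(u)$ and $p$ both vanish. We have shown that $D\cap B_\rho(x)\subset\Gamma_0$ for every $x\in Z_\infty$. Conversely, $D\cap\Gamma_0\subset Z_\infty$ by~\eqref{eq:g}. As $\rho$ does not depend on $x$, the set $D\cap\Gamma_0$ is either empty or all of $D$. This holds for every disc compactly contained in the connected set $\Gamma$. Hence $Z_\infty\neq\emptyset$ would imply $\Gamma_0=\Gamma$. Then $q=0$ as well, so $u$ is the frictionless solution by~\eqref{eq:VI}. This contradicts (a).
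\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:strict}]
It suffices to argue in a disc $D$ with $\overline D\subset O$. The measure $\sigma|_D$ is carried by $A:=\{\phi=0\}$. By~\ref{P:thin}, $A$ is thin at q.e.\ point of $Z_0\setminus A$. By Lemma~\ref{lem:flat}, such a point lies in $Z_m\setminus Z_{m+1}$ for some $m$, and by Lemma~\ref{lem:moment} it then lies in $Y_m$. So $Z_0\setminus A$ is polar by Lemma~\ref{lem:polar}.
\end{proof}

\section{Incremental evolution}\label{sc:incremental}

We now construct discrete solutions and estimate their variation. If $\zeta$ is a cut-off equal to $1$ on $\supp\mu$, then for all tractions $F,F'$,
\begin{equation}\label{eq:Psi}
|\Psi(F;v)-\Psi(F';v')|\le C\|\zeta(F-F')\|_{H^{-1/2}}\|v\|+C\|\zeta F'\|_{H^{-1/2}}\|v-v'\| .
\end{equation}
In particular, compatibility is preserved under strong convergence.

\subsection{Existence of steps}

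\begin{lemma}\label{lem:steps}
For all $u^0\in\Kcal$ and $\ell\in V^*$ there is a step from $u^0$ under the load $\ell$.
\end{lemma}

\begin{proof}
We use the usual penalization. For $j\in\mathbb N$ and $0\le\pi\in L^2(\Gamma)$, let $v_\pi$ be the minimizer over $V$ of the uniformly convex functional
\[
\Ecal(\ell,v)+\frac j2\int_\Gamma(g(v)^-)^2\dd x+\int_\Gamma\mu\pi|(v-u^0)_\tau|\dd x .
\]
The penalty term is finite because $g(v)^-\le|(v-u^0)_n|$. Comparison with $u^0$ gives $\|v_\pi\|^2+j\|g(v_\pi)^-\|_{L^2}^2\le C$, uniformly in $\pi$ and $j$. The map $\pi\mapsto v_\pi$ is continuous, and the trace operator into $L^2(\Gamma)$ is compact. By Schauder's theorem, $\pi\mapsto jg(v_\pi)^-$ has a fixed point $p_j$.

The Euler--Lagrange equation for $u_j:=v_{p_j}$ provides $q_j$ with $|q_j|\le\mu p_j$ such that $F_j=(q_j,p_j)$ satisfies~\eqref{eq:equil} for all $v\in V$, and $u_j-u^0$ is compatible with $F_j$. For $v\in\Kcal$ we have $p_j(v-u_j)_n=p_j(g(v)-g(u_j))\ge0$. So $u_j$ is pre-stable. A subsequence converges weakly, and the limit lies in $\Kcal$ because $g(u_j)^-\to0$. By Proposition~\ref{prop:compact} and~\eqref{eq:Psi}, the limit is a step.
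\end{proof}

\subsection{Control of increments via the dissipation}

We first exclude instabilities at small spatial scales. This is the second use of the bound $\mu_0|\beta|<1$.

\begin{lemma}\label{lem:coercive}
Let $(v_j,\ell_j,F_j)$ be equilibria with $v_j\toweak0$ and $\ell_j\to0$, where each $F_j=(q_j,p_j)$ is a difference of two tractions. Suppose that, in the sense of measures,
\begin{equation}\label{eq:signs}
v_{j,n}\,p_j\le0\qquad\text{and}\qquad v_{j,\tau}\cdot q_j\le-\mu|v_{j,\tau}|\,p_j .
\end{equation}
Then $a(v_j,\zeta^2v_j)\to0$ for every cut-off $\zeta$.
\end{lemma}

\begin{proof}
Using the unitary Fourier transform, define the bounded sequences
\[
(Q_j,P_j):=\kappa^{1/2}|\xi|^{-1/2}\,\widehat{\zeta F_j},\qquad (W_j,N_j):=\kappa^{-1/2}|\xi|^{1/2}\,\widehat{\zeta[v_j]}
\]
in $L^2(\R^2)$. We write $(\cdot,\cdot)_2$ for the real part of the $L^2$-product. By Lemma~\ref{lem:half}(i) and~\eqref{eq:symbol}, up to errors that tend to zero in $L^2$,
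\begin{equation}\label{eq:relations}
Q_j^\parallel=W_j^\parallel-i\beta P_j,\qquad Q_j^\perp=\frac\kappa{\kappa'}W_j^\perp,\qquad N_j=(1-\beta^2)P_j-i\beta W_j^\parallel .
\end{equation}
It is enough to consider subsequences along which the limits
\[
P:=\lim\|P_j\|_2,\quad A:=\lim\|W_j^\parallel\|_2,\quad B:=\lim\|W_j^\perp\|_2,\quad X:=\lim\beta(iW_j^\parallel,P_j)_2
\]
exist. The first inequality in~\eqref{eq:signs} gives $(N_j,P_j)_2\le0$, and hence
\begin{equation}\label{eq:alg1}
(1-\beta^2)P^2\le X\le|\beta|PA .
\end{equation}

The Gagliardo form of the $\dot H^{1/2}$-norm shows that
\[
\bigl\|\mu|\phi|\bigr\|_{\dot H^{1/2}}\le\mu_0\|\phi\|_{\dot H^{1/2}}+C\|\phi\|_{L^2},
\]
because $\sup_y\int|\mu(x)-\mu(y)|^2|x-y|^{-3}\dd x<\infty$. We apply this to $\phi=\zeta v_{j,\tau}$, which tends to zero in $L^2$. The second inequality in~\eqref{eq:signs} then gives $(Q_j,W_j)_2\le\mu_0\|P_j\|_2\|W_j\|_2+o(1)$. By~\eqref{eq:relations} and~\eqref{eq:constants},
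\begin{equation}\label{eq:alg2}
A^2+X+\frac{B^2}{2(1-\beta^2)}\le\mu_0P\sqrt{A^2+B^2}.
\end{equation}

Suppose that $P>0$. By~\eqref{eq:alg1} we have $\beta\ne0$, and $y:=P/|\beta|$ satisfies $A\ge(1-\beta^2)y\ge\beta^2y>0$. Expanding $(A-\beta^2y)(A-(1-\beta^2)y)\ge0$ yields $yA\le A^2+(1-\beta^2)P^2\le A^2+X$. Consequently,
\[
y\sqrt{A^2+B^2}\le yA+\frac{y}{2A}B^2\le A^2+X+\frac{B^2}{2(1-\beta^2)}\le\mu_0|\beta|\,y\sqrt{A^2+B^2},
\]
which contradicts~\ref{as:mu}. So $P=0$, and then $X=A=B=0$ by~\eqref{eq:alg1} and~\eqref{eq:alg2}. Finally,
\[
a(v_j,\zeta^2v_j)=\dpr{\ell_j,\zeta^2v_j}+(Q_j,W_j)_2+(P_j,N_j)_2\to0 .\qedhere
\]
\end{proof}

We come to the \emph{oscillation lemma}, which plays the role of~\cite[Lemma~3.4]{RSV}. Each term on its right-hand side is summable along a discrete solution.

\begin{lemma}\label{lem:osc}
For every $R>0$ there is $C_R>0$ with the following property. Let $s,t\in[0,T]$, let $u^0$ be stable for $f(s)$, and let $u^1$ be a step from $u^0$ under the load $f(t)$, with pressure $p^1$. If $\|u^0\|,\|u^1\|\le R$, then
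\[
\|u^1-u^0\|\le C_R\bigl(\Rcal(p^1;u^1-u^0)+\|u^1-u^0\|^2+|t-s|\bigr).
\]
\end{lemma}

\begin{proof}
Suppose not. Then there are $s_j,t_j,u_j^0,u_j^1$ as in the statement, with tractions $F_j^0,F_j^1$, such that $d_j:=\|u_j^1-u_j^0\|>0$ and
\[
v_j:=\frac{u_j^1-u_j^0}{d_j},\qquad \ell_j:=\frac{f(t_j)-f(s_j)}{d_j},\qquad F_j=(q_j,p_j):=\frac{F_j^1-F_j^0}{d_j}
\]
satisfy
\[
\|v_j\|=1,\qquad d_j\to0,\qquad \frac{|t_j-s_j|}{d_j}\to0,\qquad \Rcal(p_j^1;v_j)\to0 .
\]
The triples $(v_j,\ell_j,F_j)$ are equilibria, $\ell_j\to0$, and $F_j$ is bounded in $H^{-1/2}_\loc$ by~\eqref{eq:Fbound}. Passing to a subsequence and using Proposition~\ref{prop:compact}, we may assume that $s_j,t_j\to\bar t$, that $v_j\toweak v$, and that for $i=0,1$,
\[
u_j^i\to\bar u\ \text{ in }V,\qquad p_j^i\to\bar p\ \text{ in }H^{-1/2}_\loc .
\]
Here $\bar u$ is stable for $f(\bar t)$ and $\bar p$ is its pressure. Write $\bar g:=g(\bar u)$ and $g_j^i:=g(u_j^i)$. Since $d_jv_{j,n}=g_j^1-g_j^0$, condition~\eqref{eq:compl} gives
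\begin{equation}\label{eq:normalsigns}
v_{j,n}\le0\quad p_j^1\text{-a.e.},\qquad v_{j,n}\ge0\quad p_j^0\text{-a.e.}
\end{equation}
Choose $\vartheta\in C_c^\infty(\Ucal;[0,\frac\pi2])$ with $\vartheta=\frac\pi2$ on $\supp\mu$, and put $\zeta:=\sin\vartheta$ and $\eta:=\cos\vartheta$. We show first that $v=0$, and then that $v_j\to0$.

\proofstep{The limit on the contact set.}
Pairing the strongly convergent pressures with weakly convergent functions, we obtain from~\eqref{eq:normalsigns} that $v_n^+$ and $v_n^-$ vanish $\bar p$-a.e. In the same way, $\Rcal(\bar p;v)=0$. We apply Proposition~\ref{prop:strict} with $O=\Gamma$ and with $O=\{\mu>0\}$. Since the boundary of the latter set is polar, we get
\begin{equation}\label{eq:vanish}
v_n=0\ \text{ q.e.\ on }\{\bar g=0\},\qquad v_\tau=0\ \text{ q.e.\ on }\{\bar g=0\}\cap\supp\mu .
\end{equation}

\proofstep{The contact forces do no work on $v$.}
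We claim that
\begin{equation}\label{eq:nowork}
\int\zeta^2[v]\cdot\mathrm dF_j\to0 .
\end{equation}
Let $\lambda_j$ be one component of $F_j$, and let $\phi$ be the positive or negative part of the same component of $\zeta^2[v]$. Let $H$ be the compact set $\supp\mu$ for a tangential component, and $\Gamma\cap\supp\zeta$ for the normal one. Then $\phi=0$ q.e.\ on $H\cap\{\bar g=0\}$ by~\eqref{eq:vanish}. By~\eqref{eq:compl}, the restriction of $\lambda_j$ to $\{\phi>0\}$ is carried by
\[
H_j:=H\cap\bigl(\{g_j^0=0\}\cup\{g_j^1=0\}\bigr).
\]

Fix $\delta>0$ and put $E_j:=H_j\cap\{\phi\ge\delta\}$. After removing an open set of arbitrarily small capacity, we may assume that $\phi$ and $\bar g$ are continuous on what remains of $H$, and that $\bar g>0$ there wherever $\phi>0$. On the remaining compact part of $H\cap\{\phi\ge\delta\}$ we then have $\bar g\ge c$ for some $c>0$. By~\ref{P:cap}, $\capa(H\cap\{|g_j^i-\bar g|\ge c\})\to0$. It follows that $\capa(E_j)\to0$.

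Again by~\ref{P:cap}, there are $\chi_j\ge0$ with $\chi_j\ge1/\delta$ q.e.\ on $E_j$ and $\chi_j\to0$ in $H^{1/2}$. Let $\phi_\delta:=\min\{(\phi-\delta)^+,1/\delta\}$. The functions $(\phi_\delta-\chi_j)^+$ vanish $|\lambda_j|$-a.e., are supported in $\supp\zeta$, and converge to $\phi_\delta$ in $H^{1/2}$. As $\lambda_j$ is bounded in $H^{-1/2}_\loc$, we obtain $\int\phi_\delta\dd\lambda_j\to0$. Since $\phi_\delta\to\phi$ in $H^{1/2}$ as $\delta\downarrow0$, this proves~\eqref{eq:nowork}. Testing the equation for $v_j$ with $\zeta^2v$ now gives
\begin{equation}\label{eq:inner}
a(v,\zeta^2v)=0 .
\end{equation}

\proofstep{The frictionless region.}
The fields $u_j^1-d_j\eta^2v_j$ and $u_j^0+d_j\eta^2v_j$ belong to $\Kcal$, because their gaps are pointwise convex combinations of $g_j^0$ and $g_j^1$. We insert them into~\eqref{eq:VI} for $u_j^1$ and $u_j^0$, respectively, and add the two inequalities. As $\eta=0$ on $\supp\mu$, no friction terms appear, and we find
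\begin{equation}\label{eq:outer}
a(v_j,\eta^2v_j)\le\dpr{\ell_j,\eta^2v_j}\to0 .
\end{equation}
Since $1-\eta$ has compact support in $\Ucal$, assumption~\ref{as:V} gives the identity
\[
a(z,\eta^2z)=\|\eta z\|^2-\sum_\pm\int_{\Omega_\pm}\Cbb_\pm(z\odot\nabla\eta):(z\odot\nabla\eta)\dd x,\qquad z\in V.
\]
This expression is weakly sequentially lower semicontinuous, so $a(v,\eta^2v)\le0$. Adding~\eqref{eq:inner}, we conclude that $v=0$.

\proofstep{Strong convergence.}
By~\eqref{eq:normalsigns} we have $v_{j,n}p_j\le0$. By compatibility, $v_{j,\tau}\cdot q_j^1=-\mu|v_{j,\tau}|p_j^1$, whereas $-v_{j,\tau}\cdot q_j^0\le\mu|v_{j,\tau}|p_j^0$. So~\eqref{eq:signs} holds, and Lemma~\ref{lem:coercive} applies. Together with~\eqref{eq:outer} it yields
\[
1=\|v_j\|^2=a(v_j,\zeta^2v_j)+a(v_j,\eta^2v_j)\le o(1),
\]
which is absurd.
\end{proof}

\subsection{Uniform estimates}

\begin{proposition}\label{prop:BV}
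All discrete solutions satisfy~\eqref{eq:BV} and take values in a fixed compact subset of $V$.
\end{proposition}

\begin{proof}
Summing~\eqref{eq:step} gives, for $l\le N$,
\[
\Ecal(f(t_l),u^l)+\sum_{k=1}^l\Diss(u^{k-1},u^k)=\Ecal(f(0),u_0)-\sum_{k=1}^l\dpr{f(t_k)-f(t_{k-1}),u^{k-1}} .
\]
Hence $R:=\max_k\|u^k\|$ satisfies $R^2\le C(1+R)$ and is bounded in terms of the data. The same identity then shows that
\[
\sum_{k=1}^N\Bigl(\Rcal(p^k;u^k-u^{k-1})+\tfrac12\|u^k-u^{k-1}\|^2\Bigr)\le C .
\]
Summing the estimate of Lemma~\ref{lem:osc} over $k$ gives~\eqref{eq:BV}. The set of states of norm at most a given constant that are stable for some $f(t)$ is compact by Proposition~\ref{prop:compact}.
\end{proof}

\section{Construction of a solution}\label{sc:construction}

Throughout this section, $u_j=(u_j^k)_k$ are discrete solutions on partitions $(t_j^k)_k$ whose mesh sizes tend to zero.

\subsection{The slow time scale}

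Define the nodes
\[
s_j^k:=t_j^k+\sum_{i=1}^k\|u_j^i-u_j^{i-1}\|,
\]
and let $\Sigma_j$ be the set they form. By Proposition~\ref{prop:BV}, $S_j:=\max\Sigma_j$ is bounded. Let $(\varphi_j,z_j)$ be the piecewise affine map with value $(t_j^k,u_j^k)$ at $s_j^k$, extended by a constant beyond $S_j$. Then $\dot\varphi_j\ge0$ and $\dot\varphi_j+\|\dot z_j\|\le1$. Moreover, $z_j$ takes values in the closed convex hull of a fixed compact set, which is compact. Along a subsequence we therefore have $S_j\to S\ge T$ and
\begin{equation}\label{eq:conv}
\left\{\begin{aligned}
&\varphi_j\to\varphi&&\text{uniformly on }[0,\infty),\\
&z_j\to z&&\text{in }V,\text{ uniformly on }[0,\infty),\\
&\dot z_j\toweak\dot z&&\text{in }L^2(0,S;V),\\
&\Sigma_j\to\Sigma&&\text{in the Hausdorff distance.}
\end{aligned}\right.
\end{equation}
The maps $\varphi$ and $z$ are $1$-Lipschitz, and $\varphi$ is non-decreasing with $\varphi(0)=0$ and $\varphi(S)=T$. The set $\Sigma\subset[0,S]$ is compact and contains $0$ and $S$. We put $\tilde f:=f\circ\varphi$ and denote the components of $[0,S]\setminus\Sigma$ by $(a_i,b_i)$. They correspond to the steps whose size does not vanish in the limit.

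\subsection{Stability and the friction law}

\begin{proposition}\label{prop:limit}
\begin{enumerate}[(i)]
\item For every $s\in\Sigma$, the state $z(s)$ is stable for $\tilde f(s)$. We denote its traction by $F(s)$.
\item The function $\varphi$ is constant on each $[a_i,b_i]$, and $z(b_i)$ is a step from $z(a_i)$ under the load $\tilde f(b_i)$.
\item For almost every $s\in\Sigma$, the velocity $\dot z(s)$ is compatible with $F(s)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Every $s\in\Sigma$ is a limit of nodes, so (i) follows from~\eqref{eq:conv} and Proposition~\ref{prop:compact}. The two consecutive nodes that enclose the midpoint of $(a_i,b_i)$ converge to $a_i$ and $b_i$. The values of $\varphi_j$ at these nodes differ by at most the mesh size, and the values of $z_j$ form a step. With~\eqref{eq:Psi} this gives (ii).

For (iii), let $F_j(s)$ be the traction at the first node to the right of $s$, or at $S_j$ if there is none. Then $\Psi(F_j(s);\dot z_j(s))=0$ for almost every $s$. If $s\in\Sigma$ is different from all $a_i$, this node converges to $s$, and so $F_j(s)\to F(s)$ in $H^{-1/2}_\loc$. By~\eqref{eq:Fbound}, \eqref{eq:Psi} and dominated convergence,
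\[
\int_\Sigma\Psi(F(s);\dot z_j(s))\dd s\to0 .
\]
The map $F$ is continuous on $\Sigma$ by~\eqref{eq:Fbound}. The functional $y\mapsto\int_\Sigma\Psi(F(s);y(s))\dd s$ is convex and continuous on $L^2(0,S;V)$, hence weakly lower semicontinuous. As $\Psi\ge0$, we conclude that $\Psi(F(s);\dot z(s))=0$ almost everywhere in $\Sigma$.
\end{proof}

\subsection{Energy equality}

\begin{proposition}\label{prop:energy}
For every $s\in\Sigma$,
\begin{multline*}
\Ecal(\tilde f(s),z(s))+\int_{\Sigma\cap[0,s]}\Rcal(p;\dot z)\dd r+\sum_{b_i\le s}\Diss(z(a_i),z(b_i))\\
=\Ecal(f(0),u_0)-\int_{\Sigma\cap[0,s]}\dpr{\partial_r\tilde f,z}\dd r .
\end{multline*}
\end{proposition}

\begin{proof}
The function $E(r):=\Ecal(\tilde f(r),z(r))$ is Lipschitz, and almost everywhere
\[
\dot E=a(z,\dot z)-\dpr{\tilde f,\dot z}-\dpr{\partial_r\tilde f,z}.
\]
Almost every $r\in\Sigma$ is a point of differentiability of $z$ and is approached from both sides by points $r'\in\Sigma$. We test~\eqref{eq:VI} for $z(r)$ with $v=z(r')$, divide by $r'-r$, and let $r'\to r$ from either side. Together with Proposition~\ref{prop:limit}(iii), this gives
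\[
a(z,\dot z)-\dpr{\tilde f,\dot z}=\int\dot z_\tau\cdot\mathrm dq=-\Rcal(p;\dot z)\qquad\text{at }r .
\]
On the complement of $\Sigma$, Proposition~\ref{prop:limit}(ii) and~\eqref{eq:step} yield $\int_{a_i}^{b_i}\dot E\dd r=-\Diss(z(a_i),z(b_i))$. It remains to integrate $\dot E$ over $[0,s]$.
\end{proof}

\subsection{Proofs of the main theorems}\label{ssc:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
Discrete solutions exist on every partition by Lemma~\ref{lem:steps}, so the construction above can be carried out. Define
\[
u(s):=z\bigl(\max(\Sigma\cap[0,s])\bigr)=u_0+\int_{\Sigma\cap[0,s]}\dot z\dd r+\sum_{b_i\le s}\bigl(z(b_i)-z(a_i)\bigr).
\]
The series converges absolutely because $z$ is Lipschitz. Hence $u$ is right-continuous, $u(0)=u_0$, and~\ref{it:reg} holds with $J=\{b_i\}_i$, with $\dot u=\dot z$ on $\Sigma$ and $\dot u=0$ elsewhere. Both $u$ and $\tilde f$ are constant on each $[a_i,b_i)$. Therefore~\ref{it:stab}--\ref{it:jump} follow from Proposition~\ref{prop:limit}, and~\ref{it:energy} follows from Proposition~\ref{prop:energy}.
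\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ex}]
The map $t\mapsto\max\varphi^{-1}(t)$ is increasing and right-continuous. This gives the regularity of $w$, and stability follows from~\ref{it:stab}. Since $w(t)-u_0=Du(\varphi^{-1}([0,t]))$, the measure $Dw$ is the push-forward of $Du$ under $\varphi$. The map $\varphi$ is injective on the preimage of $[0,T]\setminus\mathbb J$, so there it also carries $|Du|$ and the direction of $Du$ to those of $Dw$. The friction law for $w$ now follows from~\ref{it:flow} and~\ref{it:jump}. For $t\in\mathbb J$, the left endpoint of the interval $\varphi^{-1}(t)$ is not one of the $b_i$, so $u$ takes the value $w(t-)$ there. The restriction of $u$ to this interval is the required solution with constant load.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Existence and the bound~\eqref{eq:BV} are Lemma~\ref{lem:steps} and Proposition~\ref{prop:BV}. Take the subsequence in~\eqref{eq:conv}. Let $t\notin\mathbb J$, and let $s_j$ be the node that belongs to the last partition point not exceeding $t$. Then $\varphi_j(s_j)\to t$. By~\eqref{eq:conv}, $s_j$ converges to the unique point $s$ of $\varphi^{-1}(t)$, and $s\in\Sigma$. Hence $u_j(t)=z_j(s_j)\to z(s)=w(t)$ in $V$.
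\end{proof}

\end{document}
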